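# Upper clique transversals by a one-line greedy rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milanič and Uno proved that a largest minimal clique transversal of a proper interval graph can be found in linear time, and that its size equals the induced matching number of the vertex–clique incidence graph. Their proof goes through bipartite permutation graphs and an analysis of Chang's induced matching algorithm. We prove both statements directly, with one greedy rule and one induction. We also give short proofs of their theorems on split graphs, chordal graphs and line graphs of bipartite graphs, and a linear-time algorithm for weighted interval graphs.

## 1. Introduction

Graphs are finite, simple and nonempty, with $n$ vertices and $m$ edges. We write $[a,b]=\{a,a+1,\dots,b\}$.

A *clique transversal*, or simply *transversal*, of $G$ is a vertex set $S$ that meets every maximal clique. It is inclusion-minimal exactly when every $s\in S$ has a *private clique*, that is, a maximal clique $P$ with $P\cap S=\{s\}$. Let $\tau_c^+(G)$ be the largest size of a minimal transversal. The problem Upper Clique Transversal (UCT) asks whether $\tau_c^+(G)$ is at least a given integer.

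The bipartite incidence graph $B_G$ joins each vertex of $G$ to the maximal cliques containing it. An *induced matching* of $B_G$ is a list of vertex–clique pairs $(t_1,Q_1),\dots,(t_h,Q_h)$ such that $t_i\in Q_j$ if and only if $i=j$. Let $\operatorname{im}(B_G)$ be the largest possible $h$. Pairing each vertex of a minimal transversal with a private clique shows that

$$\tau_c^+(G)\le \operatorname{im}(B_G). \tag{1}$$

### Known results

Milanič and Uno [1] introduced UCT. We regard the following as their main theorem; it has the longest proof in their paper.

**Theorem 1.** *For a proper interval graph $G$, a largest minimal transversal can be found in $O(n+m)$ time. Moreover, $\tau_c^+(G)=\operatorname{im}(B_G)$.*

The rest of their classification is as follows.

**Theorem 2.**

- **(a)** *Every split graph has a largest minimal transversal that is independent, and one can be found in linear time.*
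- **(b)** *UCT is NP-complete on chordal graphs and on line graphs of bipartite graphs.*
- **(c)** *UCT is NP-complete on chordal bipartite graphs and on cubic planar bipartite graphs. It is solvable in linear time on cographs and in polynomial time on graphs of bounded cliquewidth.*

Later, Jaffke, de Lima and Nikabadi [2] gave polynomial-time algorithms for interval graphs and rooted directed path graphs. Gollin et al. [3] proved W[1]-hardness on general graphs. The equality in Theorem 1 fails for general interval graphs [1].

The only earlier proof of the full Theorem 1 that I know is the one in [1]. It has three stages:

1. Show that $B_G$ is a bipartite permutation graph, using the theory of strong orderings [4].
2. Invoke Chang's algorithm for maximum induced matchings in such graphs, together with its correctness theorem [5].
3. Analyse the three-case loop of that algorithm to show that the matched vertices meet every maximal clique.

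### What is new

Section 2 proves Theorem 1 without any of these stages. It uses no theorem about induced matchings or bipartite graph classes. Its only outside ingredient is the standard vertex order of a proper interval graph.

The link (1) to induced matchings is from [1]. Our rule can be viewed as Chang's sweep in this special setting, with its cases replaced by a single maximum. Written this way, it visibly produces a minimal transversal, and its optimality follows from the textbook "greedy stays ahead" argument.

Sections 3 and 4 shorten the proofs of Theorem 2(a) and (b). For split graphs, a count of private cliques replaces the characterization of all minimal transversals and the exchange argument of [1]. For hardness, we keep the constructions of [1] but compute $\tau_c^+$ directly, without spanning star forests.

Theorem 2(c) already has short proofs. Section 5 recalls them for completeness, with no claim of novelty. Section 6, which is not needed for Theorems 1 and 2, treats weighted interval graphs.

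## 2. Proof of Theorem 1

The vertices of a proper interval graph can be numbered $1,\dots,n$, in linear time, so that whenever $u<v<w$ and $uw$ is an edge, $uv$ and $vw$ are edges too [6, 7]. Given a proper interval model, this is simply the order of the left endpoints.

Let $\rho(a)=\max N[a]$ and $\rho(0)=0$. Then $\rho$ is nondecreasing, and $[a,\rho(a)]$ is a clique containing every clique whose least vertex is $a$. So the maximal cliques are the intervals $[a,\rho(a)]$ with $\rho(a)>\rho(a-1)$. They can be listed from left to right in linear time. Since none contains another,

$$\text{of two distinct maximal cliques, the one that starts later ends later.} \tag{2}$$

**The rule.** Put $s_0=b_0=0$. For $i=1,2,\dots$, let $P_i=[a_i,b_i]$ be the leftmost maximal clique with $a_i>s_{i-1}$, and set

$$\boxed{\,s_i=\max\{a_i,\ b_{i-1}+1\}.\,}$$

Stop when there is no such clique, and output the set $S=\{s_1,\dots,s_k\}$ obtained.

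In words: *take the first clique not yet hit, and choose its first vertex outside the previously taken clique.* This needs one pass through the list of cliques.

**Every $s_i$ has a private clique.** For $i\ge2$ we have $a_i>s_{i-1}\ge a_{i-1}$, so $b_i>b_{i-1}$ by (2). Also $b_1>b_0$. Hence $s_i\le b_i$ for all $i$, and

$$s_{i-1}<a_i\le s_i\le b_i<s_{i+1},$$

where the last inequality is omitted for $i=k$. Thus $P_i\cap S=\{s_i\}$.

**$S$ is a transversal.** Let $[a,b]$ be a maximal clique. Since the rule stopped, $a\le s_k$, so $s_{i-1}<a\le s_i$ for some $i$. The choice of $P_i$ gives $a_i\le a$, and then (2) gives $b_i\le b$. Hence $a\le s_i\le b$.

So $S$ is a minimal transversal.

**No induced matching has more than $k$ pairs.** Let $(t_i,Q_i)$, $1\le i\le h$, be an induced matching with $t_1<\dots<t_h$. Write $Q_i=[c_i,d_i]$ and put $t_0=d_0=0$. Each $Q_i$ contains $t_i$ and no other $t_j$, so

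$$c_i>t_{i-1}\qquad\text{and}\qquad t_i\ge\max\{c_i,\ d_{i-1}+1\}.$$

We show by induction on $i\le h$ that the rule performs at least $i$ steps, and that $s_i\le t_i$ and $b_i\le d_i$. This is trivial for $i=0$. For $i\ge1$ we have $c_i>t_{i-1}\ge s_{i-1}$, so $Q_i$ is a candidate at step $i$. The step is therefore performed, with $a_i\le c_i$, and (2) gives $b_i\le d_i$. Finally,

$$s_i=\max\{a_i,\ b_{i-1}+1\}\le\max\{c_i,\ d_{i-1}+1\}\le t_i.$$

This completes the induction, so $h\le k$.

Together with (1), we obtain $k\le\tau_c^+(G)\le\operatorname{im}(B_G)\le k$. ∎

## 3. Split graphs: proof of Theorem 2(a)

A partition of a split graph into a clique $K$ and an independent set $I$ can be found in linear time [8]. The maximal cliques are the sets $N[u]$ for $u\in I$, together with $K$ if no vertex of $I$ has degree $|K|$. An independent transversal is always minimal, because it meets each maximal clique exactly once.

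Suppose that $K$ is not a maximal clique. Then $I$ is an independent transversal. It is a largest minimal one, because only $|I|$ maximal cliques are available as private cliques.

Suppose that $K$ is a maximal clique. Any minimal transversal $S$ contains some $v\in K$. The other vertices of $S$ have distinct private cliques avoiding $v$, and each of these is $N[u]$ for some $u\in I\setminus N(v)$. So $S$ is no larger than

$$\{v\}\cup\bigl(I\setminus N(v)\bigr).$$

This set is an independent transversal for every $v\in K$. It is largest when $v$ has minimum degree among the vertices of $K$, and we output it for such a $v$. ∎

## 4. Hardness: proof of Theorem 2(b)

UCT is in NP on any class whose maximal cliques can be listed in polynomial time. For chordal graphs, a perfect elimination order provides the list. In the line graph of a bipartite graph, the maximal cliques are the isolated vertices and the sets $N[u]\cap N[v]$ for adjacent $u,v$.

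Let $\gamma(H)$ be the minimum size of a dominating set of $H$. Both reductions start from the following known fact, for which we give a standard type of reduction.

**Lemma 3.** *Deciding whether $\gamma(H)\le k$ is NP-hard for bipartite graphs $H$ of minimum degree at least $2$.*

*Proof.* Take an instance $F$ of Vertex Cover [9] without isolated vertices. Subdivide every edge once. Add a new 6-cycle $z_0z_1\dots z_5$ and join $z_0$ to all original vertices. The resulting graph $H$ is bipartite and has minimum degree at least $2$.

A vertex cover of $F$, together with $z_0$ and $z_3$, dominates $H$. Conversely, a dominating set has at least two vertices on the 6-cycle, since $N[z_1]$ and $N[z_4]$ are disjoint. Its vertices off the cycle dominate all subdivision vertices. Replacing each subdivision vertex among them by a neighbour gives a vertex cover of $F$. So $\gamma(H)$ is the vertex cover number of $F$ plus $2$. ∎

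Fix such a graph $H=(V,E)$. The two formulas below complete the proof.

### Chordal graphs

Following [1], build $G$ by making $V$ a clique and adding, for each $e=uv\in E$, vertices $x_e,y_e$ and edges $x_eu$, $x_ev$, $x_ey_e$. Listing first the $y_e$, then the $x_e$, then $V$ gives a perfect elimination order, so $G$ is chordal. Since $|V|\ge3$, its maximal cliques are $V$, the triangles $e\cup\{x_e\}$ and the pairs $\{x_e,y_e\}$. We claim that

$$\tau_c^+(G)=|E|+|V|-\gamma(H).$$

Let $S$ be a minimal transversal. It cannot contain both $x_e$ and $y_e$, as $y_e$ would have no private clique. A private clique of $u\in S\cap V$ is $V$ or a triangle $e\cup\{x_e\}$. In either case it contains an $H$-neighbour of $u$, which lies outside $S$. So $V\setminus S$ dominates $H$, which proves "$\le$".

Conversely, let $D$ be a minimum dominating set of $H$. Then $D\ne V$, so

$$(V\setminus D)\ \cup\ \{x_e:e\subseteq D\}\ \cup\ \{y_e:e\not\subseteq D\}$$

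is a transversal of the claimed size. Each pair $\{x_e,y_e\}$ is private for its chosen member. Each $u\in V\setminus D$ lies on an edge $e=ud$ of $H$ with $d\in D$, and $e\cup\{x_e\}$ is private for $u$. This proves "$\ge$".

### Line graphs of bipartite graphs

Since $H$ is triangle-free with minimum degree at least $2$, the maximal cliques of its line graph $L(H)$ are the sets $\{e\in E:v\in e\}$ for $v\in V$. So the transversals of $L(H)$ are the edge covers of $H$. We claim that

$$\tau_c^+(L(H))=|V|-\gamma(H).$$

As a statement about edge covers this goes back to Hedetniemi [10]. Here is a direct proof.

In a minimal edge cover $S$, every edge has an end that lies on no other edge of $S$. Mark one such end of each edge. The other end of that edge stays unmarked, so the $|V|-|S|$ unmarked vertices dominate $H$. This proves "$\le$".

For "$\ge$" we use an observation of Bollobás and Cockayne [11]. Choose a minimum dominating set $D$ that induces as many edges as possible. Then every $d\in D$ is the only neighbour in $D$ of some vertex outside $D$. Otherwise $D\setminus\{d\}$ would dominate every vertex other than $d$, so by minimality $d$ would have no neighbour in $D$. Replacing $d$ by any neighbour would then give a minimum dominating set inducing more edges.

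Now choose, for each vertex outside $D$, one edge joining it to $D$. By the observation, these $|V|-\gamma(H)$ edges also cover $D$. Each is needed to cover its end outside $D$, so they form a minimal edge cover. ∎

## 5. The remaining classes: Theorem 2(c)

These arguments are known; see [1].

**Bipartite classes.** In a bipartite graph without isolated vertices, the maximal cliques are the edges. So the minimal transversals are the complements of the maximal independent sets. Deciding whether there is a maximal independent set of at most a given size is NP-complete on chordal bipartite graphs [12] and on cubic planar bipartite graphs [13]. Isolated vertices lie in every maximal independent set and can be removed first. Hence UCT is NP-complete on both classes.

**Cographs.** A decomposition of a cograph into single vertices by disjoint unions and joins can be found in linear time [14]. We have $\tau_c^+(K_1)=1$, and $\tau_c^+$ is additive over disjoint unions. The maximal cliques of the join of $G_1$ and $G_2$ are the unions of one maximal clique from each. So a set is a transversal of the join exactly when it contains a transversal of $G_1$ or of $G_2$. The join therefore has value $\max\{\tau_c^+(G_1),\tau_c^+(G_2)\}$.

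**Bounded cliquewidth.** The definition of a minimal transversal quantifies only over vertices and vertex sets, so it is an $\mathrm{MSO}_1$ formula. A largest set satisfying a fixed such formula can be found in linear time from a cliquewidth expression of bounded width [15]. On a class of bounded cliquewidth, such an expression can be computed in polynomial time [16]. ∎

## 6. Weighted interval graphs

Reasoning directly with private cliques also gives a short algorithm for all interval graphs. Polynomial-time solvability of the unweighted problem is due to [2]. I have compared the next theorem only with the abstract of [2], so I make no priority claim for it. The table below is organized like that of Klemz and Rote [17] for induced matchings in convex bipartite graphs.

**Theorem 4.** *Given an interval graph with real vertex weights $w$, a minimal transversal of maximum weight can be found with $O(n+m)$ operations.*

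*Proof.* In linear time, the maximal cliques can be ordered $C_1,\dots,C_c$ so that, for each vertex $v$, the indices of the cliques containing $v$ form an interval $[\ell(v),r(v)]$ [18]. Transversals correspond to covers of $[1,c]$ by these intervals.

For $0\le p<q\le c+1$, call a possibly empty sequence $v_1,\dots,v_k$ a *$(p,q)$-chain* if the numbers $p_0=p$, $p_1=q$ and $p_{i+1}=r(v_i)+1$ satisfy

$$p_{i-1}<\ell(v_i)\le p_i\le r(v_i)\quad(1\le i\le k),\qquad p_{k+1}=c+1.$$

*The minimal transversals are exactly the vertex sets of $(0,1)$-chains.* In a chain, the $p_i$ increase strictly. The interval of $v_i$ covers $[p_i,p_{i+1}-1]$ and lies strictly between $p_{i-1}$ and $p_{i+1}$. So a $(0,1)$-chain covers $[1,c]$, and $C_{p_i}$ is private for $v_i$.

Conversely, no interval of a minimal cover contains another, so its vertices can be ordered $v_1,\dots,v_k$ with both endpoints strictly increasing. Since they cover $[1,c]$, we have $\ell(v_i)\le p_i\le r(v_i)$ and $p_{k+1}=c+1$. For $i\ge2$, the index $z$ of a private clique of $v_{i-1}$ satisfies $p_{i-1}\le z<\ell(v_i)$. Also $p_0=0<\ell(v_1)$. So the sequence is a $(0,1)$-chain.

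*The recurrence.* Let $F(p,q)$ be the largest weight of a $(p,q)$-chain, with $\max\emptyset=-\infty$. We want $F(0,1)$. We have $F(p,c+1)=0$. For $q\le c$, removing the first vertex of a chain gives

$$F(p,q)=\max\{\,w(v)+F(q,r(v)+1)\ :\ v\in C_q,\ \ell(v)>p\,\}. \tag{3}$$

*The table has linear size.* By maximality, every $C_q$ contains a vertex $v$ with $r(v)=q$. These vertices are distinct, and $C_q\subseteq N[v]$. Hence

$$L:=\sum_q|C_q|=\sum_v\bigl(r(v)-\ell(v)+1\bigr)\le n+2m.$$

Put $\lambda(1)=0$, and $\lambda(q)=\min\{\ell(v):r(v)=q-1\}$ for $2\le q\le c+1$. In column $q$, store $F(p,q)$ only for $\lambda(q)\le p<q$. For $q\ge2$, this range is the interval of a vertex ending at $q-1$. So there are at most $L+1$ entries. Every entry on the right of (3) is stored, because $\lambda(r(v)+1)\le\ell(v)\le q\le r(v)$.

*Filling the table.* Column $c+1$ is zero. For $q=c,\dots,1$, do the following.

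1. Initialize column $q$ to $-\infty$.
2. For each $v\in C_q$ with $\ell(v)>\lambda(q)$, raise the entry at position $\ell(v)-1$ to $w(v)+F(q,r(v)+1)$ if that is larger.
3. In one backward pass, replace the entry at each position $p$ by the maximum of the entries at positions at least $p$.

This evaluates (3) in $O(L)$ operations in total. Recording a maximizing vertex with each entry recovers an optimal chain. ∎
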